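# The Admissible Rules of Propositional Team Logics (Are Almost Never Decidable)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of deciding whether a sequent rule is admissible in a propositional team logic. As in the existing proof systems for these logics, a rule may contain letters for arbitrary formulas and letters for classical formulas. We show that the problem is $\Pi^0_1$-complete for every team logic that is not both union closed and convex. Hence a team logic with the empty team property has decidable admissibility exactly when it is no more expressive than classical logic. In particular, the admissible rules of propositional dependence, inclusion and independence logic have no recursively enumerable basis. For the calculus $\mathsf{GT}$ of Anttila, Iemhoff and Yang, undecidability holds already for rules closed under uniform substitution. We also give decision procedures for the strongest union closed and convex logic, for the structural rules of $\mathsf{GT}$, and for the lattice rules of inclusion logic, whose admissibility is coNP-complete.

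## 1 Introduction

In *team semantics* [11, 20], a formula is evaluated on a set of valuations, called a *team*. This makes it possible to express dependence, independence and inclusion [22, 23, 24], as well as questions [7]. The resulting propositional logics are decidable, and they are commonly sorted by their *closure properties*: dependence logic is downward closed, inclusion logic is union closed, and independence logic is neither.

This paper concerns their inference rules. Since uniform substitution fails in team logics, their proof systems use two kinds of letters, one for arbitrary formulas and one for classical formulas. An example is the cutfree complete calculus $\mathsf{GT}$ of Anttila, Iemhoff and Yang [3] for the logic with the split disjunction $\vee$ and the inquisitive disjunction ⩔. Those authors show that right weakening is admissible for all formulas and right contraction for classical ones. They trace these facts to the empty team property and to union closure, and propose studying logics with other closure properties from this point of view. Labelled calculi for several downward closed logics have since been given in [5].

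A complete calculus tells us which sequents are valid. To design or modify a calculus one also needs to know which *rules* are admissible, and at present each rule receives its own argument. For intuitionistic logic there is a general answer: admissibility is decidable [19], and the admissible rules have an explicit basis [12]. Not every decidable logic behaves so well [6, 21]. We ask which team logics do.

Two earlier results bear on the question. Iemhoff and Yang [13] proved that the main downward closed logics are structurally complete when all letters range over flat formulas. This does not cover rules such as cut, whose letters range over all formulas. With such letters, the valid schemes of inquisitive logic form Medvedev's logic [7], which Almeida and Knudstorp [2] and Pawlowski [17] recently proved undecidable. Their proofs depend on the intuitionistic implication, which most team logics lack, and [2] proposes dependence logic and convex inquisitive logic as the next targets.

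We answer the question for rules, for every team logic with the empty team property and for most of those without it.

> **Main theorem.** If a propositional team logic is not union closed, or is not convex, then admissibility of rules in it is $\Pi^0_1$-complete.

The theorem assumes only that the logic is effective, contains classical logic, and is closed under $\land$, $\vee$ and classical substitution. We draw three consequences.

First, among logics with the empty team property, admissibility is decidable exactly for the flat ones. Adding any formula that is not flat destroys decidability.

Second, no recursively enumerable collection of admissible rules generates all the others. This applies to every sound and complete calculus for these logics, whatever its design.

Third, for $\mathsf{GT}$ the classical letters can be eliminated. Its admissible rules are undecidable even when they are closed under uniform substitution.

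Three positive results mark the limits of the theorem. Admissibility is decidable for $\mathbf{CPL}(\mathrm{NE})$, which expresses all union closed and convex properties. It is decidable for the *structural* rules of $\mathsf{GT}$. Finally, when right weakening and right contraction are both admissible, it is coNP-complete for the rules that use only the lattice operations $\land$ and $\vee$ on arbitrary formulas.

The proof uses two reductions. Without union closure we encode periodic tilings. The idea of taking rows and columns to be teams and cells to be their unions comes from [2, 17], and goes back to Knudstorp's work on semilattice logics [15]. Here splitting has to do the work of implication. With union closure but without convexity we encode counter machines instead. A definability argument transfers the two encodings to all logics of the respective kind.

Section 2 fixes the definitions, and Section 3 contains the definability argument. Sections 4 and 5 give the two reductions, which Section 6 combines into the main theorem. Section 7 proves the decidability results, and Section 8 discusses what remains open.

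## 2 Preliminaries

### 2.1 Syntax, Semantics, and Closure Properties

*Classical formulas* are built from propositional variables and $\bot$ with $\neg$, $\land$ and $\vee$. A team over a finite set $\mathsf X$ of variables is a set $t\subseteq 2^{\mathsf X}$. It satisfies a classical formula if all its members do. Further:

- $t\models\varphi\land\psi$ iff $t\models\varphi$ and $t\models\psi$;
- $t\models\varphi\vee\psi$ iff $t=s\cup u$ for some $s\models\varphi$ and $u\models\psi$;
- $t\models\varphi$ ⩔ $\psi$ iff $t\models\varphi$ or $t\models\psi$;
- $t\models\mathrm{NE}$ iff $t\neq\emptyset$.

**Definition 2.1 (Team logic).** A *team logic* $L$ is a set of formulas with a satisfaction relation such that:

1. each formula has finitely many variables, and its satisfaction depends only on the restriction of the team to them;
2. $L$ contains the classical formulas and is closed under $\land$ and $\vee$;
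3. for each $\varphi\in L$ and each substitution $\sigma$ of classical formulas for variables, there is $\sigma\varphi\in L$ with $t\models\sigma\varphi$ iff $\{v\circ\sigma\mid v\in t\}\models\varphi$, where $(v\circ\sigma)(p)$ is the truth value of $\sigma(p)$ under $v$;
4. the set of formulas and the satisfaction relation are decidable, and the syntactic operations are computable.

Closing the classical formulas under $\land$, $\vee$ and ⩔ gives the logic $\mathbf{CPL}$(⩔) of [3]. Adding NE and closing under $\land$ and $\vee$ gives $\mathbf{CPL}(\mathrm{NE})$. Dependence, inclusion and independence logic, with classical formulas as arguments of their atoms, are further examples.

It is convenient to replace valuations by abstract *worlds*. A *team* over a finite set $V$ is a subset of $V$, and a *proposition* over $V$ is a set of teams. We put
$$P\land Q=P\cap Q,\qquad P\vee Q=\{s\cup u\mid s\in P,\ u\in Q\},$$
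and for $Z,N\subseteq V$,
$$[Z]=\{t\mid t\subseteq Z\},\qquad N^-=\{t\subseteq V\mid N\not\subseteq t\}.$$
A proposition $P$

- has the *empty team property* if $\emptyset\in P$;
- is *downward closed* if $s\subseteq t\in P$ implies $s\in P$;
- is *union closed* if $s,t\in P$ implies $s\cup t\in P$;
- is *convex* if $s\subseteq u\subseteq t$ and $s,t\in P$ imply $u\in P$;
- is *flat* if $P=[Z]$ for some $Z$.

A logic has one of these properties if the proposition $\|\varphi\|=\{t\mid t\models\varphi\}$ has it for every formula $\varphi$.

The *pullback* of $P$ along $f:V'\to V$ is $f^*P=\{t\subseteq V'\mid f[t]\in P\}$. Pullback commutes with $\land$, $\vee$ and $\cup$, and preserves inclusions and the five properties above. It reflects inclusions when $f$ is onto. Pullback along an inclusion is called *restriction*.

A proposition over $V$ is *definable* in $L$ if it is $f^*\|\varphi\|$ for some $\varphi\in L$ and some $f:V\to2^{\mathsf X}$. The definable propositions include the flat ones and are closed under pullback. They are closed under $\land$ and $\vee$, since variables can be renamed apart. If $P$ is definable over a nonempty $U\subseteq V$, then the same set of teams is definable over $V$, as $[U]\land r^*P$ for a retraction $r:V\to U$.

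### 2.2 Rules and Countermodels

**Definition 2.2 (Rules).** A *scheme* is built with $\land$ and $\vee$ from *metavariables* and formulas of $L$. A *sequent* $\Gamma\Rightarrow\Delta$ consists of two finite multisets of schemes. A *rule* consists of finitely many sequents, its *premises*, and one further sequent, its *conclusion*.

An *instance* of a rule simultaneously replaces its propositional variables by classical formulas and its metavariables by arbitrary formulas of $L$. A sequent of formulas is *valid* if $\bigwedge\Gamma\models\bigvee\Delta$, where $\bigwedge\emptyset=\neg\bot$ and $\bigvee\emptyset=\bot$. A rule is *admissible* in $L$ if every instance with valid premises has a valid conclusion.

Sequents are thus read as in [3], and propositional variables play the role of classical letters. In a sound and complete calculus, the notion just defined is admissibility in the usual sense. A context variable that stays on one side of the arrow can be replaced by a metavariable. For example, right contraction is the rule from $G\Rightarrow P,P,D$ to $G\Rightarrow P,D$. It is admissible exactly in the union closed logics.

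A *model* for a rule with propositional variables $\mathsf X$ consists of a finite set $V$, a map $\lambda:V\to2^{\mathsf X}$, and a proposition over $V$ for each metavariable. We use the same letter for a metavariable and its value. A formula $\varphi$ has the value $\lambda^*\|\varphi\|$, and compound schemes are evaluated by $\land$ and $\vee$. A team *violates* $\Gamma\Rightarrow\Delta$ if it belongs to the value of $\bigwedge\Gamma$ but not to that of $\bigvee\Delta$. A sequent *holds* if no team violates it. A *countermodel* is a model with $V\ne\emptyset$ in which the premises hold and the conclusion does not.

**Lemma 2.3.** *A rule fails to be admissible in $L$ iff it has a countermodel with values definable in $L$.*

*Proof.* An instance with variables $\mathsf Y$ gives a model on $2^{\mathsf Y}$ in which a sequent holds iff its instance is valid. Conversely, pull a countermodel on $V$ back along a surjection $2^{\mathsf Y}\to V$. Every map $2^{\mathsf Y}\to2^{\mathsf X}$ is induced by a classical substitution. So, by condition 3, the resulting countermodel comes from an instance. ∎

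Validity is decidable and instances can be enumerated, so admissibility is always in $\Pi^0_1$.

## 3 Definability over a Base

In this section we show that a logic lacking union closure or convexity defines a large class of propositions, provided that a fixed set of auxiliary worlds is added to the teams. We then show that these worlds do no harm.

**Lemma 3.1.** *Suppose that $L$ defines a nonempty proposition that is not flat. Then one of the following holds:*

- *(a) $U^-$ is definable over some $U$ with $|U|\ge2$;*
- *(b) $\{U\}$ is definable over every sufficiently large $U$;*
- *(c) $\{\emptyset,U\}$ is definable over every sufficiently large $U$, and every nonempty definable proposition contains $\emptyset$.*

*Proof.* Suppose first that $\{U_0\}$ or $\{\emptyset,U_0\}$ is definable over $U_0$, where $|U_0|\ge2$. Then the corresponding proposition is definable over each $U$ with $|U|\ge|U_0|$, as the intersection of the pullbacks along all surjections $U\to U_0$. Indeed, a nonempty team omitting $w$ is excluded by a surjection in which $w$ is alone in its fibre.

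If some nonempty definable proposition omits $\emptyset$, restrict it to a minimal member $U_0$. This gives $\{U_0\}$. If $U_0$ is a singleton, pass to $\{\{w\}\}\vee\{\{w'\}\}$ with $w\neq w'$. Hence (b) holds.

Otherwise, choose a nonempty definable $P$ that is not flat, over a set $U$ of least size. As $\emptyset\in P$, we have $|U|\geq2$, and the restrictions of $P$ to proper subsets are flat. Let $Z=\{w\mid\{w\}\in P\}$. A proper subset of $U$ belongs to $P$ iff it is contained in $Z$. Since $P\ne[Z]$, there are two cases. If $Z=U$, then $P=U^-$, which gives (a). If $Z\ne U$, then $U\in P$, and the pullbacks of $P$ along the permutations of $U$ intersect in $\{\emptyset,U\}$, which gives (c). ∎

**Definition 3.2.** Let $\mathcal U(V)$ consist of the union closed propositions over $V$ that contain $\emptyset$. For $m\ge1$, let $\mathcal D_m(V)$ be the closure under $\land$ and $\vee$ of the flat propositions and the propositions $f^*(U^-)$ with $f:V\to U$ and $|U|=m+1$.

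Both classes are closed under $\land$, $\vee$ and pullback, and all their members contain $\emptyset$. The next lemma is a version of the argument for the expressive completeness of dependence logic [23].

**Lemma 3.3.** *If $N\subseteq V$ is nonempty and $|N|\equiv1\pmod m$, then $N^-\in\mathcal D_m(V)$.*

*Proof.* By induction on $|N|$. If $N=\{w\}$, then $N^-=[V\setminus\{w\}]$. Otherwise partition $N$ into $m$ singletons and a set $N_0$ of size $|N|-m$. Let $f:V\to U$ send these $m+1$ classes to distinct points. Then $P=[V\setminus N]\vee([N]\land f^*(U^-))$ consists of the teams disjoint from some class, and $N^-=P\vee([N_0]\land N_0^-)$. ∎

Fix a finite set $B$, the *base*, taken to be disjoint from $V$. For $P$ over $V$ we define $P^\sharp$ over $V\cup B$ in one of two variants:
$$P^\sharp=\{B\cup t\mid t\in P\},\qquad\text{or}\qquad P^\sharp=\{B\cup t\mid t\in P\}\cup\{\emptyset\}\ \text{ with }B\ne\emptyset.$$
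On propositions containing $\emptyset$, either variant commutes with $\land$ and $\vee$, and preserves and reflects inclusions.

**Definition 3.4.** Let $\mathcal C$ be $\mathcal U$ or some $\mathcal D_m$. We say that $L$ *represents* $\mathcal C$ if, for some base and one of the variants, $P^\sharp$ is definable for every finite $V$ and every $P\in\mathcal C(V)$.

**Proposition 3.5.**

1. *If $L$ is not union closed, then it represents some $\mathcal D_m$.*
2. *If $L$ is union closed but not convex, then it represents $\mathcal U$.*

*Proof.* Lemma 3.1 applies. In case (a), $L$ is not union closed, and it represents $\mathcal D_{|U|-1}$ with $B=\emptyset$.

In cases (b) and (c), use the first and the second variant respectively. For every sufficiently large $B$, the proposition $[V]^\sharp$ is definable, as
$$\{B\}\vee[V]\qquad\text{or}\qquad\{\emptyset,B\}\vee\bigvee_{w\in V}\{\emptyset,B\cup\{w\}\}.$$
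So is $[Z]^\sharp=[V]^\sharp\land[B\cup Z]$. It remains to treat the other generators of the two classes. In the identities below, the empty team belongs to both sides in case (c) and to neither in case (b). We therefore check only teams of the form $B\cup t$.

(1) Take a definable $P$ with members $s,u$ such that $B_0=s\cup u\notin P$, and restrict it to $B_0$. Let $U$ be a minimal subset of $B_0$ contained in no member of $P$. Then $|U|\ge2$. Put $m=|U|-1$ and choose a large $B\supseteq B_0$.

Given $f:V\to U$, let $g:V\cup B_0\to B_0$ extend $f$ by the identity. The team $B\cup t$ belongs to $g^*P\vee[B]$ iff $f[t]$ is contained in a member of $P$, that is, iff $f[t]\ne U$. Hence
$$(f^*(U^-))^\sharp=[V]^\sharp\land(g^*P\vee[B]).$$

(2) For $w\in V$ and $H\subseteq V\setminus\{w\}$, let $I_{w,H}$ consist of the teams that omit $w$ or meet $H$. Every $Q\in\mathcal U(V)$ is an intersection of such propositions. Indeed, if $t\notin Q$, then some $w\in t$ lies in no subteam of $t$ belonging to $Q$, and $I_{w,V\setminus t}$ includes $Q$ but omits $t$.

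Take a definable $P$ and teams $s\subseteq u\subseteq s'$ with $s,s'\in P$ and $u\notin P$, where $u$ is maximal. For $y\in s'\setminus u$ we have $u\cup\{y\}\in P$. By union closure, some $x\in u$ lies in no subteam of $u$ belonging to $P$. Choose a large $B\supseteq u$. Let $g$, with domain $u\cup\{w\}\cup H$, be the identity on $u$, send $w$ to $x$, and send $H$ to $y$. We claim that
$$I_{w,H}^\sharp=[V]^\sharp\land\bigl(g^*P\vee[B\cup(V\setminus\{w\})]\bigr).$$
The team $B\cup t$ belongs to the right side iff it has a subteam in $g^*P$ that contains $w$ whenever $t$ does. If $w\notin t$, the subteam $s$ will do. If $w\in t$ and $t$ meets $H$, the subteam $u\cup\{w\}\cup(t\cap H)$ will do. If $w\in t$ and $t$ misses $H$, the image of any candidate is a subteam of $u$ containing $x$, so it is not in $P$. ∎

We now introduce the format in which the reductions will be written.

**Definition 3.6 (Systems).** A *$\mathcal C$-system* consists of a finite nonempty set $R$ of *regions* and a rule in which *constants* from $\mathcal C(R)$ take the place of formulas. Its antecedents and succedents are nonempty.

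A model consists of a finite set $V$, a map $\lambda:V\to R$, and an arbitrary proposition over $V$ for each metavariable. A constant $D$ has the value $\lambda^*D$. The model is a *refutation* if the premises hold and the team $V$ itself violates the conclusion.

We write $V_S=\lambda^{-1}(S)$, and $V_r$ for $V_{\{r\}}$. The constant $[S]$ says that a team lies within the regions in $S$. The constant $N^-$ says that it misses at least one of the regions in $N$.

**Lemma 3.7 (Transfer).** *Suppose that $L$ represents $\mathcal C$. From a $\mathcal C$-system $\rho$ one can compute a rule $\rho^\sharp$ of $L$ such that:*

1. *if $\rho$ has a refutation with $V\ne\emptyset$ and values in $\mathcal C(V)$, then $\rho^\sharp$ is not admissible;*
2. *if $\rho^\sharp$ is not admissible, then $\rho$ has a refutation.*

*Proof.* Choose a surjection $\pi:2^{\mathsf X}\to R\cup B$. For each $D\in\mathcal C(R)$, some formula over $\mathsf X$ defines $\pi^*(D^\sharp)$, and one can be found by search. We denote it by $D^\sharp$ as well. Form $\rho^\sharp$ as follows:

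- replace each constant $D$ by $D^\sharp$;
- add $[R]^\sharp$ to the antecedent of the conclusion;
- add the premise $P\vee\{\emptyset\}^\sharp\Rightarrow P$ for each metavariable $P$.

(1) Extend $\lambda$ by the identity on $B$, lift it through $\pi$, and give each metavariable $P$ the value $P^\sharp$. Every scheme of $\rho$ with value $Q$ now has the value $Q^\sharp$. All premises hold, and $V\cup B$ violates the conclusion. Lemma 2.3 applies.

(2) Restrict a countermodel to a team $V'$ violating the conclusion. Composing with $\pi$ gives $\lambda':V'\to R\cup B$. Put $b=\lambda'^{-1}(B)$ and $V=V'\setminus b$, and let $\lambda$ be the restriction of $\lambda'$ to $V$. Since $V'$ satisfies $[R]^\sharp$, either $\lambda'[b]=B$, or we are in the second variant and $V'=\emptyset$. In both cases $b$ satisfies $\{\emptyset\}^\sharp$.

Call $P$ *padded* if $t\in P$ implies $t\cup b\in P$. The values of the formulas $D^\sharp$ are padded. The added premises make the values of the metavariables padded. Padded propositions are closed under $\land$ and $\vee$, and on them the map
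$$P\mapsto\{t\subseteq V\mid t\cup b\in P\}$$
commutes with both operations. It sends the value of $D^\sharp$ to $\lambda^*D$. Applying it gives a refutation of $\rho$. ∎

## 4 Logics without Union Closure

A *tile system* is a finite nonempty set $T$ with two binary relations $H_h$ and $H_v$. A *torus tiling* is a map $\tau:\mathbb Z_p\times\mathbb Z_q\to T$, with $p,q\ge1$, in which consecutive tiles in the horizontal and vertical directions are related by $H_h$ and $H_v$ respectively. The existence of a torus tiling is $\Sigma^0_1$-complete [10, 14].

Fix $m\geq 1$ and a tile system. By adding tiles related to nothing, we may assume that $|T|\equiv1\pmod m$. We define a $\mathcal D_m$-system $\rho_T$. On a first reading one may take $m=1$, in which case the sets $G_\kappa$ and $M$ below are empty. Their only purpose is to meet the congruence in Lemma 3.3.

A *sort* is a pair $\kappa=(d,\varepsilon)$ of a direction $d\in\{h,v\}$ and a parity $\varepsilon\in\{0,1\}$. We put $\kappa^+=(d,1-\varepsilon)$. A *cell sort* is a set $c=\{\kappa,\mu\}$ of two sorts with different directions. The set $R$ contains the following distinct regions:

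- for each sort $\kappa$, a *main* region, also called $\kappa$, and a set $G_\kappa$ of $m-1$ further regions;
- for each cell sort $c$, the regions in $T_c=\{(c,a)\mid a\in T\}$;
- a set $M$ of $m-1$ regions;
- enough additional regions to make $|R|\equiv1\pmod m$.

Write $\hat\kappa=\{\kappa\}\cup G_\kappa$, and $\hat\kappa^+$ for the corresponding set for $\kappa^+$.

The metavariables are $O_\kappa$ (one coordinate), $Y_\kappa$ (not all coordinates), $E_\kappa$ (consecutive coordinates), $C_c$ (a cell with its tile) and $F$ (not everything). The conclusion is $[R]\Rightarrow F$. The premises are the following, for all sorts $\kappa$ and cell sorts $c=\{\kappa,\mu\}$.

- **(T1)** $O_\kappa\Rightarrow[\hat\kappa]$; $\quad Y_\kappa\Rightarrow[\{\kappa\}]$; $\quad E_\kappa\Rightarrow O_\kappa,O_{\kappa^+}$; $\quad C_c\Rightarrow[\hat\kappa\cup\hat\mu\cup T_c]$.
- **(T2)** $R^-\Rightarrow F$; $\quad Y_\kappa\vee[R\setminus\{\kappa\}]\Rightarrow F$.
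- **(T3)** $[\hat\kappa]\Rightarrow O_\kappa,Y_\kappa$.
- **(T4)** $O_\kappa\vee[\hat\kappa^+]\Rightarrow E_\kappa,Y_{\kappa^+}$.
- **(T5)** $O_\kappa\vee O_\mu\vee[T_c]\Rightarrow C_c,\ [T_c]\land T_c^-$.
- **(T6)** For $c'=\{\kappa^+,\mu\}$ and each $(a,a')\notin H_d$, where $d$ is the direction of $\kappa$,
$$E_\kappa\vee O_\mu\vee[T_c\cup T_{c'}\cup M],\quad C_c\vee[\hat\kappa^+\cup T_{c'}\cup M],\quad C_{c'}\vee[\hat\kappa\cup T_c\cup M]\ \Rightarrow\ N^-,$$
where $N=\hat\kappa\cup\hat\kappa^+\cup\hat\mu\cup\{(c,a),(c',a')\}\cup M$.

Since $|N|=4m+1$, all the constants belong to $\mathcal D_m(R)$ by Lemma 3.3.

**Lemma 4.1.** *If there is a torus tiling, then $\rho_T$ has a refutation with $V\neq\emptyset$ and values in $\mathcal D_m(V)$.*

*Proof.* By repeating the tiling we may assume that both its periods are even. Give each region other than the main ones a single world, which we identify with the region. For $\kappa=(d,\varepsilon)$, let $V_\kappa$ be a set of size $\equiv1\pmod m$, labelled surjectively by the coordinates of parity $\varepsilon$ in direction $d$. For $w\in V_\kappa$, choose $w^+\in V_{\kappa^+}$ labelled by the next coordinate. For $w\in V_\kappa$ and $z\in V_\mu$, write $\tau(w,z)$ for the tile at their coordinates. Put
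$$\begin{aligned}
O_\kappa&=[V_{\hat\kappa}]\land\bigwedge\{(\{w,w'\}\cup G_\kappa)^-\mid w\ne w'\in V_\kappa\},\\
E_\kappa&=(O_\kappa\vee O_{\kappa^+})\land\bigwedge\{(\{w,w'\}\cup G_\kappa)^-\mid w\in V_\kappa,\ w'\in V_{\kappa^+},\ w'\ne w^+\},\\
C_c&=[V_{\hat\kappa\cup\hat\mu\cup T_c}]\land\bigwedge\{(\{w,z,(c,a)\}\cup G_\kappa\cup G_\mu)^-\mid w\in V_\kappa,\ z\in V_\mu,\ a\ne\tau(w,z)\},\\
Y_\kappa&=[V_\kappa]\land V_\kappa^-,\qquad F=V^-.
\end{aligned}$$
All the forbidden sets have size $\equiv1\pmod m$, so these values lie in $\mathcal D_m(V)$. Premises (T1) and (T2) hold, and $V$ violates the conclusion.

For (T3), choose any $w\in V_\kappa$. Assign the worlds of the given team that lie in $G_\kappa\cup\{w\}$ to $O_\kappa$, and the rest to $Y_\kappa$.

For (T4) and (T5), note that a team $s\in O_\kappa$ including $G_\kappa$ has at most one world in $V_\kappa$. Let $w_s$ be that world if it exists. In all other cases let $w_s\in V_\kappa$ be arbitrary.

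Given $s\in O_\kappa$ and $u\subseteq V_{\hat\kappa^+}$, the team $s\cup(u\cap(G_{\kappa^+}\cup\{w_s^+\}))$ belongs to $E_\kappa$. The rest of $u$ belongs to $Y_{\kappa^+}$. This proves (T4).

Given $s\in O_\kappa$, $s'\in O_\mu$ and $u\subseteq T_c$, the team $s\cup s'\cup(u\cap\{(c,\tau(w_s,w_{s'}))\})$ belongs to $C_c$. The rest of $u$ misses a region of $T_c$. This proves (T5).

Finally, suppose that a team violates (T6). It meets all regions in $N$, so it includes $G_\kappa$, $G_{\kappa^+}$ and $G_\mu$. By the first antecedent, its worlds in main regions are exactly $w$, $w^+$ and $z$, for some $w\in V_\kappa$ and $z\in V_\mu$. By the other two antecedents, $a=\tau(w,z)$ and $a'=\tau(w^+,z)$. This contradicts $(a,a')\notin H_d$. ∎

The converse assumes no closure property of the values.

**Lemma 4.2.** *If $\rho_T$ has a refutation, then there is a torus tiling.*

*Proof.* Since $V\notin F$, (T2) shows that every region is nonempty and that $V_\kappa\notin Y_\kappa$. By (T1), every member of $Y_\kappa$ is therefore a proper subset of $V_\kappa$.

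Call a team a *node* of sort $\kappa$ if it belongs to $O_\kappa$ and meets every region in $\hat\kappa$. By (T3), $V_{\hat\kappa}=x\cup y$ with $x\in O_\kappa$ and $y\in Y_\kappa$. Then $x$ is a node, so every sort has a node.

Let $x$ be a node of sort $\kappa$. By (T4), $x\cup V_{\hat\kappa^+}=e\cup y$ with $e\in E_\kappa$ and $y\in Y_{\kappa^+}$. By (T1), $e$ is the union of a member of $O_\kappa$ and a member $x^+$ of $O_{\kappa^+}$. Comparing regions shows that the first of these is $x$, and that $x^+\supseteq V_{\hat\kappa^+}\setminus y$. We have thus chosen a node $x^+$ of sort $\kappa^+$ with $x\cup x^+\in E_\kappa$.

Let $x$ and $z$ be nodes of sorts $\kappa$ and $\mu$, where $c=\{\kappa,\mu\}$ is a cell sort. By (T5), $x\cup z\cup V_{T_c}$ splits into a member of $C_c$ and a subset of $V_{T_c}$ that misses some region $(c,a)$. The former is $x\cup z\cup g$ for some $g$ with $V_{(c,a)}\subseteq g\subseteq V_{T_c}$. Fix such $a$ and $g$, and put $\tau\{x,z\}=a$.

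Let $a'$ and $g'$ be the choices made for $x^+$ and $z$. The team
$$x\cup x^+\cup z\cup g\cup g'\cup V_M$$
satisfies the three antecedents displayed in (T6), and it meets every region of the set $N$ determined by $a$ and $a'$. Hence $(a,a')\in H_d$, where $d$ is the direction of $\kappa$.

There are finitely many nodes, so $x\mapsto x^+$ has a cycle in each direction. On the product of these two cycles, $\tau$ is a torus tiling. ∎

## 5 Logics without Convexity

In a union closed logic we cannot say that a team contains only one coordinate, so the preceding construction is unavailable. We use Horn clauses instead. Their bodies will be so simple that they remain true when the relations are closed under unions, a phenomenon familiar from the power structures of Feder and Vardi [8].

A *counter machine* starts in a state $q_0$ with all its counters at zero. At each state other than the halting state it has one of two instructions:

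- increment counter $i$ and go to $q'$;
- if counter $i$ is zero go to $q'$, and otherwise decrement it and go to $q''$.

Counter machines compute all partial recursive functions [16]. From a Turing machine $e$ we can therefore construct a counter machine $M_e$, with $k$ counters and two distinguished states $q_1,q_2$, that behaves as follows. For $l=1,2,\ldots$, it simulates $l$ steps of $e$ on the empty input, and halts if $e$ has halted. Otherwise it visits $q_1$ with $(2l)!$ in counter 1, and then $q_2$ with $2\cdot(2l)!$ in counter 1. It visits $q_1$ and $q_2$ at no other time. The values of counter 1 at $q_1$ and those at $q_2$ form two disjoint sets of even numbers.

We define a $\mathcal U$-system $\rho_e$. Its regions are a region $o$ and the pairs $(i,\varepsilon)$ with $1\le i\le k$ and $\varepsilon\in\{0,1\}$. We put $(i,\varepsilon)^+=(i,1-\varepsilon)$. For $\delta\in\{0,1\}^k$, let $S_\delta=\{(i,\delta_i)\mid i\le k\}$, and let $\delta^i$ be $\delta$ with its $i$th entry flipped.

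For nonempty $S\subseteq R$, let $\langle S\rangle$ be the constant $\{\emptyset,S\}$. An *$S$-tuple* is a team that meets exactly the regions in $S$. Thus the value of $\langle S\rangle$ consists of the $S$-tuples and the empty team.

Each metavariable $P$ has a *support* $S_P\subseteq R$:

| Metavariable | Support | Intended reading |
|---|---|---|
| $A_\kappa$, for $\kappa\in R$ | $\{\kappa\}$ | the whole region |
| $I$ | $\{o\}\cup S_{\vec0}$ | the initial values |
| $Z_i$ | $\{(i,0)\}$ | zero |
| $D_\kappa$, for $\kappa\ne o$ | $\{\kappa\}$ | a value |
| $E_\kappa$, for $\kappa\ne o$ | $\{\kappa,\kappa^+\}$ | a value in $\kappa$ and its successor |
| $Q_{q,\delta}$ | $S_\delta$ | a configuration in state $q$ |
| $K_1,K_2$ | $\{(1,0)\}$ | a value of counter 1 at $q_1$, $q_2$ |

Write $A_S=\bigvee_{\kappa\in S}A_\kappa$. We use two abbreviations.

For $S=S_P\cup S_Q\supseteq S_W$, the *clause* $P,Q\to W$ is the sequent
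$$\langle S\rangle,\ P\vee[S\setminus S_P],\ Q\vee[S\setminus S_Q]\ \Rightarrow\ W,\ [S\setminus S_W].$$
The clause $P\to W$ is defined likewise, omitting $Q$.

For $S_P\subsetneq S_W$ and $S=S_W\setminus S_P$, the *extension clause* $P\rightsquigarrow W$ is the sequent
$$\langle S_W\rangle,\ P\vee A_S\ \Rightarrow\ W,\ [S].$$

The conclusion of $\rho_e$ is $\langle R\rangle,A_R\Rightarrow\{\emptyset\}$. Its premises are as follows.

- **(M1)** $P\Rightarrow\langle S_P\rangle$ for every metavariable $P$.
- **(M2)** $A_o\rightsquigarrow I$; $\quad I\to Z_i$; $\quad I\to Q_{q_0,\vec0}$; $\quad Z_i\to D_{(i,0)}$.
- **(M3)** $D_\kappa\rightsquigarrow E_\kappa$; $\quad E_\kappa\to D_{\kappa^+}$.
- **(M4)** For an increment instruction at $q$: $\ Q_{q,\delta},E_{(i,\delta_i)}\to Q_{q',\delta^i}$.
- **(M5)** For a test instruction at $q$: $\ Q_{q,\delta},E_{(i,1-\delta_i)}\to Q_{q'',\delta^i}$, and, if $\delta_i=0$, also $Q_{q,\delta},Z_i\to Q_{q',\delta}$.
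- **(M6)** $Q_{q_j,\delta}\to K_j$ for $j=1,2$ and $\delta_1=0$; $\quad K_1,K_2\Rightarrow\{\emptyset\}$.

Given (M1), the clause $P,Q\to W$ has the expected meaning. It says that if the parts of an $S$-tuple in $V_{S_P}$ and $V_{S_Q}$ belong to $P$ and $Q$, then its part in $V_{S_W}$ belongs to $W$. Note that in every clause with two body atoms, their supports share exactly one region.

**Lemma 5.1.** *If $e$ halts, then $\rho_e$ has a refutation with $V\neq\emptyset$ and values in $\mathcal U(V)$.*

*Proof.* Choose $n$ larger than all counter values in the run of $M_e$. Let $V_o$ be a singleton, and let $V_{(i,\varepsilon)}$ be a copy of the numbers $l\le n+1$ of parity $\varepsilon$. The successor of $l\le n$ is $l+1$, and the successor of $n+1$ is $n$. Put $A_\kappa=\{\emptyset,V_\kappa\}$.

Call a tuple *thin* if it has exactly one world in each region that it meets. For each remaining metavariable take the relation of thin tuples given by its intended reading. In particular, $Q_{q,\delta}$ and $K_j$ record the actual run. These relations satisfy the clauses, read as ordinary Horn clauses. For decrements, this is because $0$ has no predecessor and each $l$ with $0<l<n$ has exactly one. Moreover, the world in $V_o$ extends to an $I$-tuple, and every $D_\kappa$-tuple extends to an $E_\kappa$-tuple.

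Give each of these metavariables, as its value, the set of all unions of its thin tuples, including the empty union. Then (M1) holds, and $V$ violates the conclusion. The relations $K_1$ and $K_2$ are disjoint, so the last sequent of (M6) holds. Clauses with one body atom are clearly preserved by unions.

Consider a clause $P,Q\to W$ and a nonempty team $t$ satisfying its antecedent. Each world of $t$ lies in a thin $P$-tuple or a thin $Q$-tuple contained in $t$. The world of that tuple in the shared region lies in a thin tuple of the other kind, also contained in $t$. Hence $t$ is a union of thin tuples that satisfy the body of the clause. Its part in $V_{S_W}$ is therefore a union of thin $W$-tuples.

For $P\rightsquigarrow W$, a nonempty team satisfying the antecedent is $x\cup V_S$, where $x$ is a union of thin $P$-tuples. Extend each of these tuples to a thin $W$-tuple. The union of the extensions belongs to $W$, and the remaining worlds lie in $V_S$. ∎

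**Lemma 5.2.** *If $\rho_e$ has a refutation, then $e$ halts.*

*Proof.* Since $V$ violates the conclusion, every region is nonempty, and $V_\kappa\in A_\kappa$ by (M1). Applying an extension clause $P\rightsquigarrow W$ to $x\cup V_S$ shows that every nonempty $x\in P$ is the $S_P$-part of a tuple in $W$.

By (M2), there are nonempty teams $x^i_0\in Z_i\cap D_{(i,0)}$ whose union belongs to $Q_{q_0,\vec0}$. By (M3), for each nonempty $x\in D_\kappa$ we can fix a nonempty $x^+\in D_{\kappa^+}$ with $x\cup x^+\in E_\kappa$. Put $x^i_{l+1}=(x^i_l)^+$.

An induction on the run, using (M4) and (M5), now shows the following. If $M_e$ reaches the configuration $(q;l_1,\ldots,l_k)$, then
$$x^1_{l_1}\cup\dots\cup x^k_{l_k}\in Q_{q,\delta},$$
where $\delta$ lists the parities of the $l_i$.

Suppose that $e$ does not halt. By (M6), $x^1_{(2l)!}\in K_1$ and $x^1_{2\cdot(2l)!}\in K_2$ for every $l\geq1$. Since $V$ is finite, the sequence $(x^1_l)_l$ is eventually periodic, so these two teams coincide for large $l$. They are nonempty, which contradicts $K_1,K_2\Rightarrow\{\emptyset\}$. ∎

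## 6 Undecidability of Admissibility

We can now combine the two reductions.

**Theorem 6.1 (Main theorem).** *If a team logic is not union closed, or is not convex, then admissibility in it is $\Pi^0_1$-complete.*

*Proof.* The upper bound was noted after Lemma 2.3.

If $L$ is not union closed, it represents some $\mathcal D_m$ by Proposition 3.5. By Lemmas 3.7, 4.1 and 4.2, the rule $\rho_T^\sharp$ is admissible iff there is no torus tiling.

If $L$ is union closed but not convex, it represents $\mathcal U$. By Lemmas 3.7, 5.1 and 5.2, the rule $\rho_e^\sharp$ is admissible iff $e$ does not halt. ∎

**Corollary 6.2 (Dichotomy).** *Let $L$ have the empty team property. Then admissibility in $L$ is decidable if $L$ is flat, and $\Pi^0_1$-complete otherwise.*

*Proof.* A convex, union closed proposition containing $\emptyset$ is flat, so Theorem 6.1 covers every other logic. If $L$ is flat, any countermodel restricts to one with a single world, and these can be enumerated. ∎

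A *basis* is a set of admissible rules from whose substitution instances every admissible rule can be derived, by finite derivations whose steps are sequents of schemes.

**Corollary 6.3.** *No logic covered by Theorem 6.1 has a recursively enumerable basis. This includes $\mathbf{CPL}$(⩔) and propositional dependence, inclusion and independence logic.*

*Proof.* Otherwise the admissible rules would be recursively enumerable. ∎

For $\mathbf{CPL}$(⩔) we can say more. Call a rule *uniform* if its schemes are built from metavariables alone with $\land$, $\vee$ and ⩔. Such a rule has no side conditions and is closed under uniform substitution. Lemma 2.3 extends to these rules, with ⩔ interpreted as union. The definable propositions of this logic are exactly the downward closed ones containing $\emptyset$, since these are the nonempty unions of flat propositions.

**Theorem 6.4.** *Admissibility of uniform rules is $\Pi^0_1$-complete in $\mathsf{GT}$, and also in its cutfree fragment.*

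*Proof.* Both calculi derive exactly the valid sequents of $\mathbf{CPL}$(⩔) [3]. It therefore suffices to eliminate the propositional variables from the rules given by Theorem 6.1.

Put all classical subformulas in negation normal form. Replace $p$ and $\neg p$ by new metavariables $P$ and $\bar P$. Replace $\bot$ and $\neg\bot$ by $P\land\bar P$ and $P\vee\bar P$ for one such pair. For each pair add the premises
$$\Rightarrow P,\bar P\qquad\text{and}\qquad P,\bar P\Rightarrow{}. \tag{$*$}$$

These premises hold for the values of $p$ and $\neg p$. Conversely, suppose that they hold in a model with definable values. Write $V=s\cup u$ with $s\in P$ and $u\in\bar P$. By downward closure and the second premise, every member of $P$ is disjoint from $u$, and every member of $\bar P$ is disjoint from $s$. Hence $P=[s]$ and $\bar P=[V\setminus s]$. The new rule thus has a countermodel with definable values iff the old one does. ∎

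## 7 Decidable Cases

### 7.1 Convex and Union Closed Propositions

The logic $\mathbf{CPL}(\mathrm{NE})$ defines exactly the convex and union closed propositions [4]. Every team logic not covered by Theorem 6.1 is therefore at most as expressive as $\mathbf{CPL}(\mathrm{NE})$. The next result shows that the hypothesis of that theorem cannot be dropped.

**Proposition 7.1.** *Admissibility in $\mathbf{CPL}(\mathrm{NE})$ is decidable.*

*Proof.* A nonempty convex and union closed proposition $P$ has a largest member $m_P$. For two such propositions, convexity gives
$$t\in P\vee Q\iff t\subseteq m_P\cup m_Q,\ \ t\cap m_P\in P\ \text{ and }\ t\cap m_Q\in Q.$$

Take a countermodel of a rule. Consider the Boolean algebra of teams generated by a team violating the conclusion and by the teams $m_P$. Here $P$ ranges over the nonempty values of all subschemes and subformulas of the rule, including the $\bigwedge\Gamma$ and $\bigvee\Delta$ of its sequents.

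Take the atoms of this algebra as new worlds. Replace each value by the collection of those sets of atoms whose union belongs to it. This preserves convexity and union closure. It respects the classical formulas, NE and $\land$, and by the displayed equivalence it respects every occurrence of $\vee$ in the rule. We obtain a countermodel whose number of worlds is exponentially bounded in the size of the rule. ∎

### 7.2 Structural Rules

Call a rule *structural* if each of its schemes is a metavariable or a propositional variable. Weakening, contraction and cut are structural, with or without the restriction to classical formulas.

**Theorem 7.2.** *Admissibility of structural rules in $\mathsf{GT}$ is decidable.*

*Proof.* The premises $(*)$ are structural, so we may assume that the rule contains only metavariables, say $n$ of them. Take a countermodel with downward closed values containing $\emptyset$, restricted so that $V$ violates the conclusion. The *type* $\theta(t)$ of a team $t$ is the set of metavariables whose values contain $t$. Subteams have larger or equal types.

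Let $\mathcal F$ be the least family of teams that contains $V$ and is closed under the following two operations.

1. If $s,t\in\mathcal F$ and $\theta(s\cap t)$ properly includes both $\theta(s)$ and $\theta(t)$, add $s\cap t$.
2. If $t\in\mathcal F$ satisfies the antecedent of a premise $\Gamma\Rightarrow P_1,\ldots,P_k$ but none of the $P_j$, add the parts $t_j\in P_j$ of one fixed splitting of $t$.

Each added team has a strictly larger type than the teams from which it was obtained. The construction therefore stops after $n$ rounds, and $|\mathcal F|$ has a computable bound.

Replace each $P$ by the downward closure $P'$ of $P\cap\mathcal F$, together with $\emptyset$. Since $P'\subseteq P$ and $V\in\mathcal F$, the team $V$ still violates the conclusion.

Let a nonempty team $u$ satisfy the antecedent of a premise in the new model. If $s,t\in\mathcal F$ both include $u$, then by (1) one of $s$, $t$ and $s\cap t$ is a member of $\mathcal F$ whose type includes $\theta(s)\cup\theta(t)$. Hence some $t\in\mathcal F$ with $u\subseteq t$ satisfies the antecedent in the old model. Either $t$ satisfies some $P_j$, or (2) applies to it. In both cases $t$, and therefore $u$, satisfies the succedent in the new model.

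Finally, identify worlds that belong to the same members of $\mathcal F$. Each $P'$ is a pullback along the quotient map, so we obtain a countermodel with at most $2^{|\mathcal F|}$ worlds. ∎

### 7.3 Lattice Rules

A *lattice rule* has nonempty antecedents and succedents, and its schemes are built from metavariables alone with $\land$ and $\vee$. The name reflects the fact that $\mathcal U(V)$ is a lattice under these operations.

The finite lattices that embed in lattices of this kind are the lower bounded ones [1, 18]. The ladders below are modelled on the usual stratification of such lattices [9].

**Theorem 7.3.** *All team logics that are union closed, have the empty team property and are not flat admit the same lattice rules. Admissibility of these rules is coNP-complete.*

*Proof.* Such a logic is not convex. It therefore represents $\mathcal U$, and it defines only members of $\mathcal U$. Applying $\sharp$ shows that a lattice rule is inadmissible in it iff the rule has a countermodel with values in $\mathcal U$. This proves the first claim. All models below have values in $\mathcal U$.

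Write each sequent of the rule in the form $x\Rightarrow y$, and let $\Sigma$ be the set of all subschemes. A *type* is a set $\theta\subseteq\Sigma$ such that, for schemes in $\Sigma$:

- $x\land y\in\theta$ iff $x,y\in\theta$;
- $x\vee y\in\theta$ whenever $x\in\theta$ or $y\in\theta$;
- $x\in\theta$ implies $y\in\theta$, for each premise $x\Rightarrow y$.

A disjunction $x\vee y\in\theta$ is *critical* if $x,y\notin\theta$. A *ladder* is a sequence $\theta_1,\ldots,\theta_n$ of types such that, for each critical $x\vee y\in\theta_i$,
$$\bigcap\{\theta_j\mid j<i,\text{ and }x\in\theta_j\text{ or }y\in\theta_j\}\subseteq\theta_i.$$
The empty intersection is taken to be $\Sigma$. We claim that the rule has a countermodel iff some ladder has a member that contains the antecedent of the conclusion but not its succedent.

*From countermodels to ladders.* List the teams by increasing size, and associate with each the set of schemes that it satisfies. These sets are types. If $x\vee y$ is critical for $t$, then $t$ is the union of two proper subteams satisfying $x$ and $y$. By union closure, $t$ satisfies every scheme that both of them satisfy. Hence the list is a ladder.

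*From ladders to countermodels.* By induction on $i$, we construct a model of the premises on a nonempty set $V_i$ in which the team $V_i$ has type exactly $\theta_i$.

Models can be combined on a disjoint union, by letting a team satisfy a scheme when each of its components does. For each critical $d=x\vee y\in\theta_i$, combine in this way the models $V_j$ with $j<i$ for which $x\in\theta_j$ or $y\in\theta_j$. There is at least one such $j$, since $x\notin\theta_i$. This gives a model on a set $W_d$ in which the type of $W_d$ contains $d$ and is included in $\theta_i$.

Put $V_i=\prod_dW_d$, which is a singleton if there are no critical disjunctions. For a family $s=(s_d)$ of teams $s_d\subseteq W_d$, let
$$\tilde s=\{v\in V_i\mid v_d\in s_d\text{ for some }d\}.$$
This operation preserves unions. Call $s$ *proper* if $s_d\ne W_d$ for all $d$. If $s$ is proper, then $\tilde s\ne V_i$ and $\tilde s$ determines $s$. Otherwise $\tilde s=V_i$.

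For $z\in\Sigma$, let $\|z\|$ consist of the teams $\tilde s$ such that $s$ is proper and each $s_d$ satisfies $z$, together with $V_i$ if $z\in\theta_i$. Each $\|z\|$ contains $\emptyset$. It is union closed, because if $W_d$ satisfies $z$ then $z\in\theta_i$. The assignment respects $\land$ and the premises. It respects $\vee$ on all teams other than $V_i$, componentwise.

It remains to consider $V_i$. Suppose that $V_i$ is the union of a member of $\|x\|$ and a member of $\|y\|$. Then either one of the two is $V_i$, or some $W_d$ satisfies $x\vee y$. In both cases $x\vee y\in\theta_i$.

Conversely, let $x\vee y\in\theta_i$. If $x$ or $y$ is in $\theta_i$, split $V_i$ as $V_i\cup\emptyset$. Otherwise $d=x\vee y$ is critical, and $W_d$ splits into teams satisfying $x$ and $y$. Both are proper subteams of $W_d$. Taking all other components empty gives the required splitting of $V_i$. This proves the claim.

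*The upper bound.* For each pair $x,z\in\Sigma$, keep only the first member of the ladder, if any, that contains $x$ and omits $z$. The intersections in the definition of a ladder are unchanged, and some member still violates the conclusion. So a ladder of length at most $|\Sigma|^2$ suffices, and it can be checked in polynomial time.

*The lower bound.* Given a set of nonempty clauses over $p_1,\ldots,p_n$, use metavariables $P_i$ and $\bar P_i$ for the literals, and two more, $W$ and $Z$. The conclusion is $W\Rightarrow Z$. The premises are
$$W\Rightarrow P_i,\bar P_i,\qquad P_i\Rightarrow W,\qquad\bar P_i\Rightarrow W,\qquad P_i,\bar P_i\Rightarrow Z,$$
and, for each clause, $\Gamma\Rightarrow Z$, where $\Gamma$ lists the complements of its literals.

A satisfying assignment gives a countermodel with one world. Conversely, take a minimal team $t\in W\setminus Z$ in a countermodel. Its proper subteams in $W$ all belong to $Z$, and $Z$ is union closed. So whenever $t$ is split between $P_i$ and $\bar P_i$, one of the parts is $t$ itself. Thus $t$ belongs to exactly one of $P_i$ and $\bar P_i$ for each $i$, and this choice satisfies every clause. ∎

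## 8 Concluding Remarks

We showed that the admissible rules of a propositional team logic are $\Pi^0_1$-complete as soon as union closure or convexity fails. For logics with the empty team property this is an exact dichotomy, with the flat logics on the decidable side. So although these logics have complete calculi, no effective system of rules captures all the sound ways of reasoning with their sequents.

The closure properties also determine where the difficulty comes from. In $\mathsf{GT}$, structural rules are decidable, while logical rules are undecidable even without classical letters. In inclusion logic, where right contraction is admissible, lattice rules are in coNP, and undecidability appears once the rules may mention formulas in classical letters.

Our lower bounds use premises in an essential way, and they make no claim about the validity of single schemes. The classification also leaves one family untreated: the logics that are strictly less expressive than $\mathbf{CPL}(\mathrm{NE})$ and lack the empty team property. The reduction of countermodels in Proposition 7.1 need not preserve definability in such a logic.

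Two further questions seem natural. The first is whether the lattice rules of dependence logic are decidable. Theorem 6.4 uses ⩔ on metavariables, and Theorem 6.1 uses formulas in classical letters, so neither settles this. The second is the exact complexity of the structural rules of $\mathsf{GT}$, for which the proof of Theorem 7.2 gives only a crude elementary bound.
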